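\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[bookmarksnumbered]{hyperref}

\title{Noisy Images of Gibbs States for Quantum Spin Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
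\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Gibbs state of a finite range quantum spin chain, at any positive temperature, keeps a finite Markov length under arbitrary single-site noise, measurement and post-selection. For exponentially decaying interactions the same holds under a condition on the temperature, whose threshold we show to be sharp. It follows that the outcomes of single-site measurements form a H\"older Gibbs state. The proof represents the marginals of the noisy state by elements of a cone of operators, and uses the finite diameter of this cone to split the state into pieces which regenerate.
\end{abstract}

\section{Introduction}

The Gibbs state of a quantum spin chain with finite range interactions has exponentially decaying correlations at every positive temperature \cite{Araki69,BC}. It is also close to being a Markov chain. To make this precise, cut the chain into consecutive intervals $A,B,C$ and consider the conditional mutual information
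\[ I(A:C|B)_{\sigma}=S(\sigma_{AB})+S(\sigma_{BC})-S(\sigma_{B})-S(\sigma_{ABC}) \]
of a state $\sigma$, where $S$ is the von Neumann entropy. The \emph{Markov length} is at most $\xi$ if this quantity is $O(e^{-\abs{B}/\xi})$, uniformly in the size of the chain. Unlike ordinary correlations, conditional mutual information can be created by noise acting independently on each site, and a diverging Markov length is the mark of a phase transition caused by decoherence \cite{SH}. Such divergences do occur: in chains at zero temperature, through entanglement swapping, and in three dimensions at small positive temperatures \cite{ZG}. Can one occur in a chain at positive temperature?

For classical chains the answer is no. In a very general form this is Piraino's theorem \cite{Piraino} that fiber-wise mixing $1$-block factors preserve H\"older Gibbs states. For quantum chains without noise, Kato and Brand\~ao \cite{KB} obtained the rate $e^{-c\sqrt{\abs{B}}}$ and Kuwahara \cite{Kuwahara} improved it to an exponential. The opposite extreme, where all of $B$ is discarded, is treated in \cite{BCP}.

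Less is known between these extremes. Zhang and Gopalakrishnan \cite{ZG} proved that the Markov length is finite at high temperature for classical Hamiltonians, and for commuting Hamiltonians under a class of unital channels. They conjectured that the same is true for noncommuting Hamiltonians and arbitrary single-site channels. There are also results for weak noise on commuting models \cite{ZG2}, for measurements at high temperature \cite{YL,RH}, and for states generated by strictly positive channels with a finite memory \cite{CKB,HGNW}. De Roeck, Maes, Neto\v{c}n\'y and Sch\"utz \cite{DMNS} asked when the outcomes of single-site measurements form a classical Gibbs measure. They proved that they do at high temperature and in a perturbative low temperature regime, and that they need not in the ground state of the transverse field Ising chain.

We answer both questions for finite range chains, with no assumption on the temperature, on commutativity or on the noise. In particular the conjecture of \cite{ZG} holds in dimension one, at all temperatures. The idea comes from \cite{Piraino}: describe the image state by positive operators, and find a family of cones which these operators map well inside one another, uniformly in what is done at each site. Here the cones yield an exact decomposition of the state into products across random cuts. The closest earlier decompositions are those of \cite{BCPC,PSBM} (see also \cite{Scalet}); in \cite{PSBM} the Gibbs state is written as a mixture of products over blocks of bounded length. That bounds entanglement, but does not by itself bound $I(A:C|B)$, since the uniform distribution on strings of even parity is a mixture of product states. What we need, and prove, is that in every product the left factor can be taken to be a marginal of the state itself.

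Our chain is $[1,N]$, and each site carries a finite dimensional Hilbert space. Intervals consist of integers and are understood to be intersected with $[1,N]$. We write $\A_{X}$ for the operators supported in $X$. An interaction $\Phi$ assigns a self-adjoint $\Phi(X)\in \A_{X}$ to each interval $X$, and for $\mu\geq 0$ we put
\[ \norm{\Phi}_{\mu}=\max_{j}\sum_{X\ni j}e^{\mu\abs{X}}\norm{\Phi(X)}. \]
At inverse temperature $\beta>0$ let $H_{X}=\sum_{Y\subseteq X}\Phi(Y)$, $G_{X}=e^{-\beta H_{X}}$ and $G=G_{[1,N]}$.

\begin{definition}\label{imagedef}
For each $j$ let $\cN_{j}$ be a nonzero completely positive map from $\A_{\set{j}}$ to a matrix algebra. Write $\cN_{X}=\bigotimes_{j\in X}\cN_{j}$ and $\cN=\cN_{[1,N]}$. The state
\[ \sigma=\cN(G)/\Tr\cN(G) \]
is called a \emph{$1$-block image} of the Gibbs state.
\end{definition}

The denominator is positive because $G$ is positive definite and $\cN_{j}(1)\neq 0$. Trace preserving maps (channels) describe noise, measurement and the loss of a site. The map $Y\mapsto\Tr(QY)$ with $Q\geq0$ describes post-selection on a measurement outcome. It matters that there is only one layer of maps: two layers could replace the state by a shared random bit on every bond and then output the parity at each site, which gives an infinite Markov length \cite{ZG}. For one layer we have the following.

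\begin{theorem}\label{mainthm}
Let $0\leq J<\mu$ and $J'\geq0$. There is a $\xi<\infty$, depending only on $J,\mu$ and $J'$, with the following property. Suppose that $\beta\norm{\Phi}_{0}\leq J$ and $\beta\norm{\Phi}_{\mu}\leq J'$, and let $\sigma$ be any $1$-block image of the Gibbs state. Let $A=[1,a]$, $B=(a,b]$ and $C=(b,N]$ be nonempty, and put $\varepsilon=e^{-\abs{B}/\xi}$. Then
\begin{enumerate}
\item there is a channel $\cR$ from $B$ to $BC$ such that
\[ (1-\varepsilon)\,\sigma\leq(\id_{A}\otimes\cR)(\sigma_{AB})\leq(1-\varepsilon)^{-1}\sigma; \]
\item $I(A:C|B)_{\sigma}\leq(1+4\mu+8J')\,\varepsilon$.
\end{enumerate}
\end{theorem}

If $\Phi(X)=0$ for $\abs{X}>R$, the theorem applies at every $\beta$: take $J=\beta\norm{\Phi}_{0}$, $\mu=J+1$ and $J'=Je^{R\mu}$. The proof then gives
\begin{equation}\label{rate}
\xi\leq\exp\exp\big(c_{R}(1+\beta\norm{\Phi}_{0})\big),
\end{equation}
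where $c_{R}$ depends only on $R$. Without noise, \cite{Kuwahara} gives a much smaller length. In the generality of the theorem, however, neither the condition $J<\mu$ nor the double exponential can be essentially improved (examples \ref{thresholdexample} and \ref{doubleexample}).

Now let $\Phi$ be a translation invariant interaction on $\mathbb{Z}$ with $\norm{\Phi}_{\mu}<\infty$ for some $\mu>0$. It has a unique KMS state $\omega$ at each $\beta$ \cite{Araki75,Kishimoto}, which is therefore translation invariant and is the limit of the finite volume Gibbs states.

\begin{corollary}\label{gibbscor}
Suppose that $\beta\norm{\Phi}_{0}<\mu$. Let $(Q_{y})_{y\in\B}$ be finitely many nonzero positive operators on one site with sum $1$. Then
\[ \nu[y_{0}\cdots y_{n}]=\omega(Q_{y_{0}}\otimes\cdots\otimes Q_{y_{n}}) \]
is the Gibbs state of a H\"older continuous potential on $\B^{\mathbb{N}}$. For finite range $\Phi$ this holds at every $\beta$.
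\end{corollary}

Thus the non-Gibbsian behaviour found in \cite{DMNS} for the Ising chain disappears at every positive temperature. Our first step is to describe the marginals of $\sigma$.

\begin{notation}
Abbreviate $G_{t}=G_{[1,t]}$. For $1\leq s<t\leq N$ define $E_{s,t}\in\A_{[1,t]}$ by
\begin{equation}\label{Edef}
G_{t}^{1/2}=G_{s}^{1/2}G_{(s,t]}^{1/2}E_{s,t}.
\end{equation}
Multiplying by the adjoint gives
\begin{equation}\label{Gfactor}
G_{t}=G_{s}^{1/2}G_{(s,t]}^{1/2}\,E_{s,t}E_{s,t}^{\ast}\,G_{(s,t]}^{1/2}G_{s}^{1/2}.
\end{equation}
For $1\le s<N$ let $z_{s}=\Tr\cN_{(s,N]}(G_{(s,N]})>0$. Define a state $\phi_{s}$ on $\A_{(s,N]}$ and an operator $h_{s}\in\A_{[1,s]}$ by
\[ \phi_{s}(Y)=z_{s}^{-1}\Tr\cN_{(s,N]}\big(G_{(s,N]}^{1/2}YG_{(s,N]}^{1/2}\big),\qquad h_{s}=(\id\otimes\phi_{s})(E_{s,N}E_{s,N}^{\ast}). \]
\end{notation}

\begin{lemma}\label{marginals}
The marginal $\sigma_{[1,s]}$ is a positive multiple of $\cN_{[1,s]}(G_{s}^{1/2}h_{s}G_{s}^{1/2})$.
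\begin{proof}
For $Y\in\A_{[1,s]}$ and $Y'\in\A_{(s,N]}$ we have
\[ \Tr_{(s,N]}\cN\big(G_{s}^{1/2}G_{(s,N]}^{1/2}YY'G_{(s,N]}^{1/2}G_{s}^{1/2}\big)=z_{s}\phi_{s}(Y')\,\cN_{[1,s]}(G_{s}^{1/2}YG_{s}^{1/2}). \]
Write $E_{s,N}E_{s,N}^{\ast}$ as a sum of products $YY'$ and use \eqref{Gfactor} with $t=N$.
\end{proof}
\end{lemma}

The point is that everything done to the sites on the right of $s$ enters $h_{s}$ only through the state $\phi_{s}$. We will place $h_{s}$ in a cone which does not depend on $\phi_{s}$, and then subtract multiples of $G_{s}^{1/2}h_{s}G_{s}^{1/2}$ from $G$ at a sequence of cuts in $B$. Before doing so we show what can go wrong. In the classical theory exponentially decaying interactions behave well at all temperatures, but this is not so here.

\begin{example}\label{thresholdexample}
Take $n+2$ qubits, with $A$ the first and $C$ the last, and let $\delta=e^{-\mu n}$. At each site of $B$ put the field $\ket{1}\bra{1}-\ket{0}\bra{0}$. Add the single term
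\[ \Phi([1,n+2])=\delta\,\Pi_{AC}\otimes\big(\ket{0^{n}}\bra{1^{n}}+\ket{1^{n}}\bra{0^{n}}\big)_{B},\qquad \Pi_{AC}=\ket{00}\bra{00}+\ket{11}\bra{11}. \]
Then $\norm{\Phi}_{0}=1+\delta$ and $\norm{\Phi}_{\mu}\leq e^{\mu}+e^{2\mu}$. Post-select every site of $B$ on $\ket{1}$, and leave $A$ and $C$ alone. The result is a diagonal state of two bits. If the bits differ, the unnormalized weight is $e^{-\beta n}$. If they agree, the Hamiltonian acts on the span of $\ket{1^{n}}$ and $\ket{0^{n}}$ as a $2\times2$ matrix with eigenvalues $\pm\lambda$, where $\lambda=\sqrt{n^{2}+\delta^{2}}$, and the weight is
\[ \cosh(\beta\lambda)-\frac{n}{\lambda}\sinh(\beta\lambda)\geq\frac{1}{2}\Big(1-\frac{n}{\lambda}\Big)e^{\beta\lambda}\geq\frac{e^{(\beta-2\mu)n}}{8n^{2}}. \]
When $\beta>\mu$ the second weight dominates, and $I(A:C|B)_{\sigma}\to\log2$ as $n\to\infty$. Hence theorem \ref{mainthm} is false for every $J>\mu$ and suitable $J'$.
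\end{example}

A nearest neighbor interaction can imitate this effect over distances exponential in $\beta$. The mechanism is the one behind the doubly exponential growth of operators in imaginary time \cite{AD}.

\begin{example}\label{doubleexample}
Let each site carry a bit and two tracks, each track having the orthonormal basis $0,\ast,1$. On each track give the symbol $0$ energy $-1$. On each track and each bond add
\[ -\big(\ket{0\,\ast}\bra{\ast\,1}+\ket{\ast\,1}\bra{0\,\ast}\big), \]
multiplied by the projection onto the event that the two bits on the bond agree. This is a fixed translation invariant nearest neighbor interaction, and it is diagonal in the bits.

Let $\beta$ be large and put $m=\lfloor e^{\beta/8}/2\rfloor$, $n=\lceil e^{\beta m/8}\rceil$ and $N=(n+1)m$. For $1\leq i\leq n$ write the word $\ast1^{2m-1}$ on the segment $((i-1)m,(i+1)m]$, using the first track for odd $i$ and the second for even $i$. Fill the unused positions with $\ast$. Post-select the tracks on this configuration, and discard all bits except those at sites $1$ and $nm+1$.

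Starting from this configuration, the Hamiltonian can only turn the word on a segment into $0^{k}\!\ast\!1^{2m-1-k}$. Such a word never begins with $1$ or ends with $0$, so different segments do not interact. The weight of a string of bits is therefore $\prod_{i}w(q_{i})$. Here $q_{i}\leq2m-1$ is the number of consecutive agreeing bonds at the left end of the $i$th segment, and
\[ w(q)=\bra{0}e^{\beta M_{q}}\ket{0}, \]
where $M_{q}$ is the tridiagonal matrix with diagonal $0,1,\dots,q$ and off-diagonal entries $1$. We have $\norm{M_{q}}\leq q+2$. As $M_{q}$ has nonnegative entries, $w$ is nondecreasing and
\[ e^{\beta(q+2)}\geq w(q)\geq\bra{0}e^{M_{q}}\ket{q}^{2}\bra{q}e^{(\beta-2)M_{q}}\ket{q}\geq e^{(\beta-2)q}/(q!)^{2}. \]
Since $2m\leq e^{\beta/8}$, the ratio $\kappa=w(m-1)/w(2m-1)$ satisfies
\[ \log\kappa\leq\beta(m+1)-(3\beta/4-2)(2m-1), \]
so $4^{m}\kappa\leq e^{-\beta m/4}$ for large $\beta$.

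Divide the first $nm$ bonds into $n$ groups of $m$ consecutive bonds. A disagreement in the $i$th group forces $q_{i}\leq m-1$, and fewer than $m$ bonds belong to no group. So the total weight of the strings with a disagreement in some group, divided by that of the constant strings, is at most
\[ 2^{m}\big((1+2^{m}\kappa)^{n}-1\big)\leq2n4^{m}\kappa\longrightarrow0\qquad(\beta\to\infty). \]
The two surviving bits are uniform by symmetry, and they agree with probability tending to $1$. With $A=\set{1}$ and $B=[2,nm]$ we get $I(A:C|B)_{\sigma}\to\log2$, although $\abs{B}\geq\exp(e^{\beta/8})$. Thus \eqref{rate} is optimal apart from the value of $c_{R}$.
\end{example}

Both examples post-select on very unlikely outcomes, so they leave open what happens when all the $\cN_{j}$ are channels. Is the Markov length then $e^{O(\beta)}$ for finite range interactions? The Ising chain with $B$ discarded shows that it can be this large. Is it finite at all temperatures for exponentially decaying interactions? We do not know. We now collect the tools for the proof.

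\begin{definition}
Let $\Lambda$ be a closed convex cone with $\Lambda\cap(-\Lambda)=\set{0}$. The \emph{Hilbert distance} between nonzero $x,y\in\Lambda$ is
\[ \Theta_{\Lambda}(x,y)=\inf\set{\log(c'/c):c,c'>0,\ y-cx\in\Lambda,\ c'x-y\in\Lambda}. \]
\end{definition}

Birkhoff \cite{Birkhoff} showed that a linear map between cones contracts this distance if its image has finite diameter, and that is the result used in \cite{Piraino}. The reason for the contraction is that, in a set of finite diameter, a fixed fraction of any element can be subtracted from any other without leaving the cone. We need to keep the subtracted pieces, so we perform the subtraction by hand. In classical dynamics this is the coupling method (see for instance \cite{KKM}), and regenerative representations of classical Gibbs states go back to Lalley \cite{Lalley}.

We also need to know that $E_{s,t}$ is concentrated near $s$. Estimates of this kind are due to Araki \cite{Araki69} for finite range interactions, and to P\'erez-Garc\'ia and P\'erez-Hern\'andez \cite{PP} for exponential decay. We include a proof in order to reach the exact threshold. From now on the hypotheses of theorem \ref{mainthm} are in force, and
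\[ \gamma=e^{-(\mu-J)/2}<1,\qquad\Gamma=e^{\mu+2J'}>1. \]

\begin{proposition}\label{araki}
Let $1\leq s<t\leq N$. Then $\|E_{s,t}^{-1}\|\leq\Gamma$, and $E_{s,t}$ is a finite sum $\sum_{n\geq1}E_{n}$ with
\[ E_{n}\in\A_{(s-n,s+n]},\qquad\sum_{n}\gamma^{-2n}\norm{E_{n}}\leq\Gamma. \]
In particular, by \eqref{Gfactor},
\begin{equation}\label{decouple}
\Gamma^{-2}G_{s}G_{(s,t]}\leq G_{t}\leq\Gamma^{2}G_{s}G_{(s,t]}.
\end{equation}
\begin{proof}
All intervals in this proof lie in $[1,t]$. Let $H_{0}=H_{[1,s]}+H_{(s,t]}$ and $E(u)=e^{u\beta H_{0}}e^{-u\beta H_{[1,t]}}$, so that $E_{s,t}=E(1/2)$. Differentiating gives $E'=\sum_{X}\D_{X}(E)$, where
\[ \D_{X}(F)=\begin{cases}-\beta F\Phi(X)&\text{if }s,s+1\in X,\\ \beta[\Phi(X),F]&\text{otherwise.}\end{cases} \]
Note that $\norm{\D_{X}(F)}\leq2\beta\norm{\Phi(X)}\norm{F}$. If $F\in\A_{Z}$ for an interval $Z\ni s$, then $\D_{X}(F)\in\A_{X\cup Z}$, and $\D_{X}(F)=0$ unless $X$ meets $Z$. Hence $E=\sum_{Y}E_{Y}$, where $Y$ runs over the intervals containing $s$ and the operators $E_{Y}(u)\in\A_{Y}$ solve the linear system
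\[ E_{Y}'=\sum_{\substack{X\cup Z=Y\\X\cap Z\neq\emptyset}}\D_{X}(E_{Z}),\qquad E_{\set{s}}(0)=1,\qquad E_{Y}(0)=0\text{ for }Y\neq\set{s}. \]
For $0\leq u\leq1/2$ put $\alpha(u)=\mu-2Ju\in(0,\mu]$ and $f(u)=\sum_{Y}e^{\alpha(u)\abs{Y}}\norm{E_{Y}(u)}$. The function $f$ is Lipschitz, and almost everywhere
\[ f'\leq\sum_{Z}e^{\alpha\abs{Z}}\norm{E_{Z}}\Big(-2J\abs{Z}+2\beta\sum_{X\subseteq Z}\norm{\Phi(X)}+2\beta\sum_{\substack{X\cap Z\neq\emptyset\\X\not\subseteq Z}}e^{\mu\abs{X}}\norm{\Phi(X)}\Big). \]
The second term in the bracket is at most $2J\abs{Z}$. Every $X$ in the last sum contains an endpoint of $Z$, so the third term is at most $4J'$. Thus $f'\leq4J'f$, and $f(1/2)\leq e^{\mu+2J'}=\Gamma$. Since $e^{\alpha(1/2)}=\gamma^{-2}$, we may take $E_{n}=\sum_{\abs{Y}=n}E_{Y}(1/2)$. The inverse $E(u)^{-1}$ satisfies the same equation with $-\beta F\Phi(X)$ replaced by $\beta\Phi(X)F$, so it obeys the same bound.
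\end{proof}
\end{proposition}

\section{Proof of Theorem \ref{mainthm}}

\begin{notation}
For $1\leq t\leq N$ we measure how much an operator depends on the sites far to the left of $t$ by the norm
\[ \norm{F}_{t}=\min\Big\{\sum_{n\geq0}\gamma^{-n}\norm{F_{n}}:F=\sum_{n\geq0}F_{n},\ F_{n}\in\A_{(t-n,N]}\Big\}. \]
The minimum exists, since all terms with $n\geq t$ can be merged into $F_{t}$. The algebras $\A_{(t-n,N]}$ are nested, and so
\[ \norm{F}\leq\norm{F}_{t}=\norm{F^{\ast}}_{t},\qquad\norm{FF'}_{t}\leq\norm{F}_{t}\norm{F'}_{t},\qquad\norm{F}_{s}\leq\norm{F}_{t}\ \text{ for }s\leq t. \]
Moreover $\norm{F}_{t}=\norm{F}$ when $F\in\A_{(t,N]}$. Our cones are
\[ \Lambda_{t}^{K}=\set{F=F^{\ast}:KF\geq\norm{F}_{t}1}. \]
Call $F\in\Lambda_{t}^{K}$ \emph{normalized} if its least eigenvalue is $1$. Then $F\geq1$ and $\norm{F}_{t}\leq K$, and every nonzero element of the cone is a multiple of a normalized one. The corresponding sets of positive operators on the chain are
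\[ \X_{t}^{K}=\set{G_{t}^{1/2}WFW^{\ast}G_{t}^{1/2}:F\in\Lambda_{t}^{K}\text{ normalized},\ W\in\A_{(t,N]}}. \]
No restriction is placed on $W$. Finally fix
\[ K=8\Gamma^{4},\qquad\theta=1-\frac{1}{2K^{2}},\qquad\ell=\left\lceil\frac{\log(9K^{2})}{\log(1/\gamma)}\right\rceil,\qquad\xi=4\ell K^{2}. \]
\end{notation}

\begin{lemma}\label{conelemma}
\begin{enumerate}
\item For $1\leq s<N$ we have $G\in\X_{s}^{K}$ and $0\neq h_{s}\in\Lambda_{s}^{K}$.
\item If $F,h\in\Lambda_{t}^{K}$ are normalized, then
\[ F-\frac{h}{2K}\in\Lambda_{t}^{3K}\qquad\text{and}\qquad0<F-\frac{h}{2K}\leq\theta F. \]
In particular $\Lambda_{t}^{K}$ has Hilbert diameter at most $2\log(2K)$ in $\Lambda_{t}^{3K}$.
\item If $t\leq N$ and $s=t-2\ell\geq1$, then $\X_{t}^{3K}\subseteq\X_{s}^{K}$.
\end{enumerate}
\begin{proof}
\begin{enumerate}
\item Let $F=E_{s,N}E_{s,N}^{\ast}$. By proposition \ref{araki}, $F\geq\Gamma^{-2}$ and $\norm{F}_{s}\leq\Gamma^{2}$. Hence $F\in\Lambda_{s}^{K}$, and \eqref{Gfactor} shows that $G\in\X_{s}^{K}$. The map $\id\otimes\phi_{s}$ is positive and unital, does not increase the operator norm, and sends each $\A_{(s-n,N]}$ into itself. Therefore $h_{s}\geq\Gamma^{-2}$ and $\norm{h_{s}}_{s}\leq\Gamma^{2}$ as well.

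\item Both $F$ and $h$ lie between $1$ and $K$. Thus $F-h/2K\geq1/2$, while $\norm{F-h/2K}_{t}\leq K+1/2\leq3K/2$. Also $h/2K\geq1/2K\geq F/2K^{2}$. For the diameter, exchange the roles of $F$ and $h$.

\item Let $F\in\Lambda_{t}^{3K}$ be normalized and write $E=E_{s,t}$. We will truncate $F$ and $E$ so that they are supported on opposite sides of the midpoint $s+\ell=t-\ell$.

Choose a decomposition $F=\sum F_{n}$ attaining $\norm{F}_{t}\leq3K$. Passing to real parts, we may assume that each $F_{n}$ is self-adjoint. Put
\[ P=\sum_{n\leq\ell}F_{n}\in\A_{(s+\ell,N]}. \]
For $n>\ell$ we have $F_{n}\in\A_{(s-(n-\ell),N]}$, so
\[ \norm{F-P}_{s}\leq3K\gamma^{\ell}. \]
As $\gamma^{\ell}\leq1/9K^{2}$ and $F\geq1$, this gives $P\geq1/2$.

Next take the operators $E_{n}$ from proposition \ref{araki} and put
\[ U=\sum_{n\leq\ell}E_{n}\in\A_{[1,s+\ell]}. \]
Then $\norm{E}_{s}\leq\Gamma$, $\norm{U}_{s}\leq\Gamma$ and $\norm{E-U}_{s}\leq\Gamma\gamma^{\ell}$. Since $\norm{E^{-1}}\leq\Gamma$, it follows that
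\[ UU^{\ast}\geq(\Gamma^{-1}-\Gamma\gamma^{\ell})^{2}\geq\frac{1}{2\Gamma^{2}}. \]
The error made by the two truncations is
\[ \Delta=EFE^{\ast}-UPU^{\ast}=(E-U)FE^{\ast}+UF(E-U)^{\ast}+U(F-P)U^{\ast}. \]
Using $\norm{F}_{s}\leq3K$ we see that each of the three terms has $\norm{\cdot}_{s}$ at most $3K\Gamma^{2}\gamma^{\ell}$. Hence $\norm{\Delta}_{s}\leq\Gamma^{2}/K=1/8\Gamma^{2}$.

The operators $U$ and $P$ have disjoint supports, so
\[ EFE^{\ast}=P^{1/2}F'P^{1/2},\qquad\text{where}\qquad F'=UU^{\ast}+P^{-1/2}\Delta P^{-1/2}. \]
Because $P^{-1/2}\in\A_{(s,N]}$ we have $\|P^{-1/2}\|_{s}=\|P^{-1/2}\|\leq\sqrt{2}$. So the second term of $F'$ has $\norm{\cdot}_{s}$ at most $1/4\Gamma^{2}$. Consequently $F'\geq1/4\Gamma^{2}$ and $\norm{F'}_{s}\leq2\Gamma^{2}$, which means that $F'\in\Lambda_{s}^{K}$.

Now let $W\in\A_{(t,N]}$. It commutes with $E$, so \eqref{Edef} gives
\[ G_{t}^{1/2}WFW^{\ast}G_{t}^{1/2}=G_{s}^{1/2}W'F'W'^{\ast}G_{s}^{1/2},\qquad W'=G_{(s,t]}^{1/2}WP^{1/2}\in\A_{(s,N]}. \]
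After moving a scalar from $F'$ into $W'$, the right side has the form required of an element of $\X_{s}^{K}$.\qedhere
\end{enumerate}
\end{proof}
\end{lemma}

\begin{remark}
Our choices give $\xi=256\,\ell\,\Gamma^{8}$ with $\Gamma=e^{\mu+2J'}$. Substituting $\mu=J+1$ and $J'=Je^{R\mu}$ yields \eqref{rate}. If the terms of a finite range interaction commute, then $E_{s,t}$ is supported within distance $R$ of the cut and the norms of $E_{s,t}^{\pm1}$ are at most $e^{J/2}$. One may then take $\Gamma=e^{O(1+J)}$, and $\xi$ is a single exponential. So example \ref{doubleexample} depends on noncommutativity.
\end{remark}

The proof of the theorem alternates the last two parts of lemma \ref{conelemma}. Part 2 removes a product operator at the cost of enlarging the cone, and part 3 restores the cone by moving the cut to the left.

\begin{proof}[Proof of theorem \ref{mainthm}]
Let $m=\lfloor\abs{B}/2\ell\rfloor+1$ and $t_{k}=b-2\ell(k-1)$ for $1\leq k\leq m$. Then $a\leq t_{k}\leq b$ and $\theta^{m}\leq e^{-m/2K^{2}}\leq\varepsilon$.

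Start with $r_{0}=G$, which lies in $\X_{t_{1}}^{K}$ by part 1 of lemma \ref{conelemma}. Suppose that $r_{k-1}\in\X_{t}^{K}$, where $t=t_{k}$, and write $r_{k-1}=G_{t}^{1/2}WFW^{\ast}G_{t}^{1/2}$ as in the definition of $\X_{t}^{K}$. Let $h$ be the normalized multiple of $h_{t}$, and set
\[ r_{k}=G_{t}^{1/2}W\Big(F-\frac{h}{2K}\Big)W^{\ast}G_{t}^{1/2}. \]
By part 2, $0\leq r_{k}\leq\theta r_{k-1}$ and $r_{k}\in\X_{t}^{3K}$. If $k<m$, part 3 gives $r_{k}\in\X_{t_{k+1}}^{K}$ and the construction continues. Since $h\in\A_{[1,t]}$ and $W\in\A_{(t,N]}$, the piece removed is a product:
\[ r_{k-1}-r_{k}=\big(G_{t}^{1/2}hG_{t}^{1/2}\big)\otimes\frac{WW^{\ast}}{2K}. \]
Sum over $k$, apply $\cN$, and divide by $\Tr\cN(G)$. By lemma \ref{marginals} we obtain
\begin{equation}\label{regen}
\sigma=\sum_{k=1}^{m}\sigma_{[1,t_{k}]}\otimes w_{k}+r,\qquad0\leq r\leq\varepsilon\sigma,
\end{equation}
where $w_{k}$ is a positive operator on the outputs of the sites in $(t_{k},N]$. Let $p_{k}=\Tr w_{k}$ and $p=\Tr r$. Then $\sum_{k}p_{k}=1-p$ and $p\leq\varepsilon<1$.

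For an operator $Y$ on the outputs of $B$ define
\[ \cR(Y)=\frac{1}{1-p}\sum_{k=1}^{m}\big(\Tr_{(t_{k},b]}Y\big)\otimes w_{k}. \]
This channel chooses a cut at random, erases the part of $B$ beyond it, and prepares the rest of the chain afresh. (Successive cuts are also used in the recovery map of \cite{KB}. Ours does nothing to the sites it keeps, which is why noise does not affect it.) By \eqref{regen},
\[ (\id_{A}\otimes\cR)(\sigma_{AB})=\frac{\sigma-r}{1-p}, \]
and the first statement follows.

For the second statement we use convexity, as is done in \cite{CKB} for channels with a forgetful component. The entropy inequalities below are standard \cite{Wilde}. Recall that $I(A:C|B)=I(A:BC)-I(A:B)$, where $I(\cdot:\cdot)$ is the mutual information. Since $t_{k}\geq a$, tracing out $BC$ in \eqref{regen} gives $r_{A}=p\sigma_{A}$. So \eqref{regen} expresses $\sigma$ as a convex combination of states whose marginal on $A$ is $\sigma_{A}$; terms of trace zero are omitted. On such states $I(A:BC)$ is convex, because conditional entropy is concave. In the $k$th state it equals $I(A:(a,t_{k}])_{\sigma}$, which is at most $I(A:B)_{\sigma}$ by data processing. Therefore
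\[ I(A:C|B)_{\sigma}\leq p\,I(A:BC)_{r/p}, \]
where the right side is $0$ if $p=0$.

Suppose that $p>0$. Let $\tau$ be the product state proportional to $\cN_{A}(G_{A})\otimes\cN_{BC}(G_{BC})$. Applying $\cN$ to \eqref{decouple} and normalizing gives $\sigma\leq\Gamma^{4}\tau$, and hence $r/p\leq(\varepsilon\Gamma^{4}/p)\tau$. The mutual information of a state is at most its relative entropy with respect to any product state, and $\rho\leq c\tau$ implies $S(\rho\|\tau)\leq\log c$. We conclude that
\[ I(A:C|B)_{\sigma}\leq p\log\frac{\varepsilon}{p}+4p\log\Gamma\leq(1+4\mu+8J')\,\varepsilon.\qedhere \]
\end{proof}

\begin{remark}
The bound extends to arbitrary disjoint sets $A,B,C$, as considered in \cite{ZG}. Suppose that the distance from $A$ to $C$ exceeds $L\geq1$. Replace $\cN_{j}$ by $\Tr\circ\,\cN_{j}$ at the sites outside $A\cup B\cup C$, and add these sites to $B$. Let $B_{1},\dots,B_{q}$ be the maximal intervals of $B$ with a neighbor in $A$ and a neighbor in $C$. Let $D_{0},\dots,D_{q}$ be the complementary intervals, in order; each of them misses $A$ or misses $C$. Moving a site from the conditioning set to either side can only increase conditional mutual information. Using this twice, together with strong subadditivity,
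\[ I(A:C|B)_{\sigma}\leq\sum_{i=1}^{q}I(D_{0}\cdots D_{i-1}:D_{i}|B_{1}\cdots B_{q})_{\sigma}\leq q\,(1+4\mu+8J')\,e^{-L/\xi}. \]
\end{remark}

\begin{proof}[Proof of corollary \ref{gibbscor}]
Put $J=\beta\norm{\Phi}_{0}$ and $J'=\beta\norm{\Phi}_{\mu}$, and let $d$ be the dimension of a site. We first work with the Gibbs state on $[-L,L]$, where $L>n$. Let $g_{n}(y)$ be the conditional probability of the outcome $y_{0}$ at site $0$, given the outcomes $y_{1},\dots,y_{n}$ at sites $1,\dots,n$. Applying \eqref{decouple} on both sides of site $0$ places $G_{[-L,L]}$ between the multiples $(\Gamma^{4}e^{J})^{\pm1}$ of $G_{[-L,-1]}G_{[1,L]}$. Hence, for all $n\geq0$,
\begin{equation}\label{nonnull}
g_{n}\geq\Gamma^{-8}e^{-2J}d^{-1}\min_{x\in\B}\Tr Q_{x}>0.
\end{equation}

Let $1\leq k<n$. Take $\cN_{j}(Y)=\Tr(Q_{y_{j}}Y)$ for $1\leq j\leq k$. At the sites $0$ and $k+1,\dots,n$ take the measurement channel $Y\mapsto\sum_{x}\Tr(Q_{x}Y)\ket{x}\bra{x}$, and at all other sites take the trace. The output of $B=[1,k]$ is one dimensional, so the recovered state in theorem \ref{mainthm} has the form $\sigma_{A}\otimes\tau_{C}$. It lies between the multiples $(1-\varepsilon)^{\pm1}$ of $\sigma_{AC}$, where $\varepsilon=e^{-k/\xi}$. Tracing out $A$ gives the same comparison between $\tau_{C}$ and $\sigma_{C}$. Now $g_{n}(y)/g_{k}(y)$ is the ratio of a diagonal entry of $\sigma_{AC}$ to the same entry of $\sigma_{A}\otimes\sigma_{C}$. Therefore
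\begin{equation}\label{cauchy}
\abs{\log g_{n}(y)-\log g_{k}(y)}\leq-2\log(1-e^{-k/\xi}).
\end{equation}

Let $L\to\infty$. By \eqref{nonnull} and shift invariance every cylinder has positive $\nu$ measure, and so \eqref{nonnull} and \eqref{cauchy} hold for $g_{n}(y)=\nu[y_{0}\cdots y_{n}]/\nu[y_{1}\cdots y_{n}]$. Thus $\log g_{k}$ converges to a function $\log g$, with uniform error $O(e^{-k/\xi})$. As $g_{k}$ depends only on $y_{0},\dots,y_{k}$, the function $\log g$ is H\"older. Writing $T$ for the shift, we have
\[ \log\nu[y_{0}\cdots y_{n}]=\sum_{j=0}^{n}\log g_{n-j}(T^{j}y)=\sum_{j=0}^{n}\log g(T^{j}y)+O(1) \]
uniformly in $n$ and $y$, which is the Gibbs property.
\end{proof}

We close with a question that the method does not answer. Corollary \ref{gibbscor} produces a potential when the outputs are classical. For quantum outputs the analogous statement would be that, when $\sigma$ is faithful, $-\log\sigma$ comes from an interaction which decays exponentially in operator norm. The decomposition \eqref{regen} controls entropies and recovery, but we do not see how to extract from it the locality of the logarithm.

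\begin{thebibliography}{99}

\bibitem{Araki69} H.~Araki. Gibbs states of a one dimensional quantum lattice. \emph{Comm. Math. Phys.}, 14:120--157, 1969.

\bibitem{Araki75} H.~Araki. On uniqueness of KMS states of one-dimensional quantum lattice systems. \emph{Comm. Math. Phys.}, 44:1--7, 1975.

\bibitem{AD} A.~Avdoshkin and A.~Dymarsky. Euclidean operator growth and quantum chaos. \emph{Phys. Rev. Research}, 2:043234, 2020.

\bibitem{BCPC} A.~Bakshi, S.~Choi, and S.~Pilatowsky-Cameo. Entanglement in quantum spin chains is strictly finite at any temperature. arXiv:2602.13386, 2026.

\bibitem{BC} T.~Bergamaschi and C.-F. Chen. Fast mixing of quantum spin chains at all temperatures. arXiv:2510.08533, 2025.

\bibitem{Birkhoff} G.~Birkhoff. Extensions of Jentzsch's theorem. \emph{Trans. Amer. Math. Soc.}, 85:219--227, 1957.

\bibitem{BCP} A.~Bluhm, \'A.~Capel, and A.~P\'erez-Hern\'andez. Exponential decay of mutual information for Gibbs states of local Hamiltonians. \emph{Quantum}, 6:650, 2022.

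\bibitem{CKB} C.-F. Chen, K.~Kato, and F.~G. S.~L. Brand\~ao. Matrix product density operators: when do they have a local parent Hamiltonian? arXiv:2010.14682, 2020.

\bibitem{DMNS} W.~De~Roeck, C.~Maes, K.~Neto\v{c}n\'y, and M.~Sch\"utz. Locality and nonlocality of classical restrictions of quantum spin systems with applications to quantum large deviations and entanglement. \emph{J. Math. Phys.}, 56:023301, 2015.

\bibitem{HGNW} C.~Hirche, I.~George, T.~Nuradha, and M.~M. Wilde. Conditional contraction coefficients and their applications to quantum networks. arXiv:2608.27171, 2026.

\bibitem{KB} K.~Kato and F.~G. S.~L. Brand\~ao. Quantum approximate Markov chains are thermal. \emph{Comm. Math. Phys.}, 370:117--149, 2019.

\bibitem{Kishimoto} A.~Kishimoto. On uniqueness of KMS states of one-dimensional quantum lattice systems. \emph{Comm. Math. Phys.}, 47:167--170, 1976.

\bibitem{KKM} A.~Korepanov, Z.~Kosloff, and I.~Melbourne. Explicit coupling argument for non-uniformly hyperbolic transformations. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 149:101--130, 2019.

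\bibitem{Kuwahara} T.~Kuwahara. Clustering of conditional mutual information and quantum Markov structure at arbitrary temperatures. arXiv:2407.05835, 2024.

\bibitem{Lalley} S.~P. Lalley. Regenerative representation for one-dimensional Gibbs states. \emph{Ann. Probab.}, 14:1262--1271, 1986.

\bibitem{PP} D.~P\'erez-Garc\'ia and A.~P\'erez-Hern\'andez. Locality estimates for complex time evolution in 1D. \emph{Comm. Math. Phys.}, 399:929--970, 2023.

\bibitem{PSBM} S.~Pilatowsky-Cameo, G.~Styliaris, A.~Bakshi, and D.~Malz. One-dimensional quantum Gibbs states in constant circuit depth. arXiv:2609.35973, 2026.

\bibitem{Piraino} M.~Piraino. Projections of Gibbs states for H\"older potentials. \emph{J. Stat. Phys.}, 170:952--961, 2018.

\bibitem{RH} M.~S. Rudolph and Z.~Holmes. Exploiting system geometry and spatial Markovianity to simulate quantum circuits. arXiv:2612.06180, 2026.

\bibitem{SH} S.~Sang and T.~H. Hsieh. Stability of mixed-state quantum phases via finite Markov length. \emph{Phys. Rev. Lett.}, 134:070403, 2025.

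\bibitem{Scalet} S.~O. Scalet. Spatial entanglement sudden death in spin chains at all temperatures. arXiv:2602.20694, 2026.

\bibitem{Wilde} M.~M. Wilde. \emph{Quantum Information Theory}. Cambridge University Press, second edition, 2017.

\bibitem{YL} C.~Yin and A.~Lucas. Polynomial-time classical sampling of high-temperature quantum Gibbs states. arXiv:2305.18514, 2023.

\bibitem{ZG} Y.~Zhang and S.~Gopalakrishnan. Conditional mutual information and information-theoretic phases of decohered Gibbs states. arXiv:2502.13210, 2025.

\bibitem{ZG2} Y.~F. Zhang and S.~Gopalakrishnan. Stability of mixed-state phases under weak decoherence. arXiv:2511.01976, 2025.

\end{thebibliography}

\end{document}
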